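\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bfR}{\mathbb R}
\newcommand{\dist}{\mathop{\rm dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newenvironment{proof}{\smallskip\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{Saddle Towers with Vertical Handles and Prescribed Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which saddle towers accept a vertical handle when the directions of
their ends are kept fixed. For a generic strictly convex flux polygon, a handle
can be added if and only if the unit disks about one of the two classes of
alternate vertices fail to cover the polygon. For six ends in distinct
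directions the answer is complete: a handle can be added if and only if the
ends do not form three opposite pairs.
\end{abstract}

\section{Introduction}

H. Karcher \cite{K} generalized Scherk's singly periodic minimal surface to the
saddle towers, which have genus zero and $2k$ Scherk ends in the quotient. The
unit vectors in the directions of the ends are the edges of a convex polygon,
the flux polygon. Every strictly convex $2k$-gon with unit edges occurs, and
P\'erez and Traizet \cite{PT} proved that there are no other embedded examples
of genus zero with Scherk ends than the saddle towers. Karcher also found towers
of genus one by adding a vertical handle. In his examples the period of the
handle vanishes because of a dihedral symmetry.

Much less is known in positive genus when the ends are prescribed. With four
ends there is nothing new, by Meeks and Wolf \cite{MW}. With more ends, the
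examples known to us either have a large symmetry group, as in \cite{MR,YLR}, or
lie near a degenerate limit, as in Traizet's gluing of Scherk surfaces \cite{T}
and the constructions in \cite{HMR,CCL}. This leaves open which flux polygons
admit a vertical handle.

We answer this question without assuming any vertical symmetry and without
passing to a limit. Color the vertices of a strictly convex flux polygon
alternately black and white, and remove the unit disks about the vertices of one
color. We call the pieces that remain holes. If there is no hole of either
color, then no tower with vertical handles exists, in any positive genus. If
there are $m$ holes of one color, then for any $g$ of them there is an embedded
tower of genus $g$ with one handle for each (Theorem \ref{main}).

The existence statement requires that the chosen holes contain no point where
two of the removed disks are tangent. We have not been able to drop this
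condition. It holds for all polygons outside finitely many hypersurfaces, and
for all hexagons. In particular, a strictly convex hexagon admits a vertical
handle exactly when it is not centrally symmetric (Theorem \ref{hex}).

We use the form of the conjugate construction due to Mazet and Traizet
\cite{MT}, in which each handle is a singular point of a maximal graph in
Lorentz--Minkowski space. They work over a strip with a vertical symmetry plane,
and solve the period problem with the Poincar\'e--Miranda theorem, using the fact
that a period becomes infinite when a lightlike segment forms. Earlier, Mazet
\cite{M} used the position of one interior point of a polygon to close the period
of genus one surfaces with catenoidal ends. Our period problem has dimension
$2g$, and we solve it by maximizing Lorentzian area over the graph and its
singular points together.

\section{Outline of the construction}

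Throughout, $P\subset\bfR^2$ is a closed convex polygon with vertices
$p_1,\dots,p_{2k}$ in counterclockwise order and with all interior angles less
than $\pi$. Its edge vectors $d_i=p_{i+1}-p_i$ have length one. We write
$P^\circ$ for its interior.

\begin{definition}\label{tower}
A {\em tower of genus $g$ over $P$} is a connected, properly embedded minimal
surface $M\subset\bfR^3$, invariant under reflection in the planes $x_3=0$ and
$x_3=1$, with the following properties.
\begin{enumerate}
\item The quotient of $M$ by the translation $(0,0,2)$ has genus $g$ and $2k$
Scherk ends $E_1,\dots,E_{2k}$. The end $E_i$ is asymptotic to a vertical
half-plane extending in the direction $d_i$.
\item The boundary of $M^+=M\cap\{0\le x_3\le1\}$ consists of $g$ closed curves
and $2k$ arcs. The $i$-th arc joins $E_{i-1}$ to $E_i$, and the arcs lie
alternately in the two planes.
\end{enumerate}
\end{definition}

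For $g=0$ these are Karcher's saddle towers, which are conjugate to
Jenkins--Serrin graphs over $P$ \cite{JS,K}. The $g$ closed curves are the waists
of the vertical handles. Other kinds of handles occur in \cite{MR,YLR}, and our
non-existence result says nothing about them.

\smallskip
{\bf Remark on notation:} {\em The vertices of $P$ are colored alternately black
and white, and $B$ is the set of black vertices. Put
\[
U=\{x\in P:\dist(x,B)>1\}.
\]
A {\bf black hole} is a connected component of the closure of $U$. It is
{\bf pinched} if it contains the midpoint of two black vertices at distance
exactly $2$. White holes are defined in the same way. We are free to exchange the
names of the colors.}
\smallskip

The piece $M^+$ corresponds to a function $\psi$ on $P$ which equals $0$ at the
black vertices and $1$ at the white ones. Away from finitely many interior
points, one for each handle, it satisfies $|\nabla\psi|<1$ and the maximal
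surface equation
\begin{equation}\label{max}
\mathop{\rm div}\frac{\nabla\psi}{W}=0,\qquad W=\sqrt{1-|\nabla\psi|^2}.
\end{equation}
At the point belonging to a handle in the plane $x_3=1$ we have $\psi=1$. This
point must therefore lie at distance greater than $1$ from $B$, and that is the
obstruction.

Conversely, we place one point in each chosen hole and maximize $\int W$. Moving
a point off the boundary of its hole gains area at an infinite rate, so the
maximum is attained in the interior. There the first variation of area with
respect to the position of the point is the horizontal period of the handle, and
it vanishes.

\section{Preliminary results used in the construction}

\begin{theorem}{\em (Bartnik--Simon \cite[Theorem 4.1, Corollary 4.2]{BS})}
\label{BS}
Let $D\subset\bfR^2$ be a bounded domain. Suppose that $\psi$ is $1$-Lipschitz on
$\overline D$ and maximizes $\int_D\sqrt{1-|\nabla v|^2}$ among the functions $v$
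with $|\nabla v|\le 1$ and the same boundary values. Call an open segment in $D$
a {\em light segment} if its endpoints $x,y$ lie in $\partial D$ and
$|\psi(x)-\psi(y)|=|x-y|$. Then, off the light segments, $\psi$ is smooth,
$|\nabla\psi|<1$, and (\ref{max}) holds.
\end{theorem}

A solution of (\ref{max}) defines the Riemannian metric
\[
G=dx_1^2+dx_2^2-d\psi^2,
\]
and $x_1$, $x_2$, $\psi$ are harmonic for $G$. In particular, the matrix field
$T=W\,G^{-1}$ is divergence free. The flux of $x_b$ through a closed curve with
Euclidean unit normal $\nu$ is $\oint T^{ab}\nu_a\,ds$, and this is the period
of the harmonic conjugate of $x_b$. We denote harmonic conjugates by a star.

We also need two elementary properties of $P$. The first is the Jenkins--Serrin
condition for the saddle tower over $P$.

\begin{lemma}\label{poly}
{\em (a)} Two non-adjacent vertices of opposite colors are at distance greater
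than $1$. {\em (b)} Every hole is a compact subset of $P^\circ$.
\end{lemma}

\begin{proof}
(a) The two vertices cut $\partial P$ into two chains, each with an odd number,
at least three, of edges. Along one of the chains the edge direction turns by
less than $\pi$. Let $d$ be its middle edge vector, and pair the other edges
symmetrically about $d$. The edges of a pair make angles $\alpha,\beta\ge0$ with
$d$, where $\alpha+\beta<\pi$, so $\cos\alpha+\cos\beta>0$. Hence the sum of the
edge vectors has component greater than $1$ along $d$.

(b) A point of $\partial P$ other than a white vertex is at distance less than
$1$ from $B$. Let $w$ be a white vertex, and let $e,e'$ be the unit vectors from
$w$ to its neighbors. Since the angle at $w$ is less than $\pi$, there is $c>0$
with $(x-w)\cdot(e+e')\ge c|x-w|$ on $P$. So every $x\in P$ near $w$ is at
distance at most $1$ from one of these neighbors. Thus a neighborhood of
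$\partial P$ misses $U$.
\end{proof}

\section{The Examples of genus $g$}

For a finite set $Z\subset\overline U$, let ${\cal L}(Z)$ be the set of
$1$-Lipschitz functions on $P$ that equal $0$ on $B$, and equal $1$ on $Z$ and at
the white vertices. Such functions are linear with slope $\pm1$ along each edge.
By Lemma \ref{poly}(a), ${\cal L}(Z)$ contains $\min(1,\dist(\cdot,B))$.

The next lemma reduces the existence of a tower to a period problem. It is proved
in the appendix.

\begin{lemma}\label{conj}
Let $Z\subset U$ consist of $g$ points. Let $\psi\in{\cal L}(Z)$ be smooth on
$P^\circ\setminus Z$ and satisfy $|\nabla\psi|<1$ and (\ref{max}) there. Suppose
that $x_1$ and $x_2$ have zero flux around each point of $Z$. Then
\[
X=(-x_1^*,\,-x_2^*,\,\psi)
\]
parametrizes the interior of the piece $M^+$ of a tower $M$ of genus $g$ over
$P$.
\end{lemma}

\begin{theorem}\label{main}
\begin{enumerate}
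\item[\em(1)] Let $K_1,\dots,K_g$ be distinct holes of $P$ of the same color, none
of them pinched. Then there is a tower of genus $g$ over $P$, obtained from Lemma
\ref{conj} with one point of $Z$ in each $K_j$.
\item[\em(2)] If $P$ has no hole of either color, then there is {\bf no} tower of
positive genus over $P$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof of (2):}
Let $M$ be a tower of genus $g\ge1$ over $P$. The compactified quotient $\Sigma$
is the double of the compactified piece $M^+$, which has $g+1$ boundary
components. So the interior of $M^+$ is conformally a planar domain $\Omega$ with
boundary circles $C_0,\dots,C_g$, and the ends are points $a_1,\dots,a_{2k}$ of
$C_0$. We orient $\Omega$ so that they occur in positive order. Write the
immersion as $X=(X',h)$, where $X'$ is the horizontal part.

Since $M$ meets the symmetry planes orthogonally, $X'$ has zero normal derivative
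on $\partial\Omega$. Hence $f=(X')^*$ is single valued on $\Omega$, and it is
locally constant on $\partial\Omega\setminus\{a_i\}$. In a half-plane coordinate
$w$ at $a_i$ we have $X'=-\pi^{-1}d_i\log|w|+O(1)$. So $f$ is bounded and jumps
by $d_i$ at $a_i$. We normalize $f$ to equal $p_i$ on the arc $(a_{i-1},a_i)$.
Let $z_j$ be its value on $C_j$, and put $Z=\{z_1,\dots,z_g\}$. We name the
colors so that $h=0$ on the arcs belonging to black vertices.

\medskip
\noindent{\bf Claim:} {\em $f$ is an injective local diffeomorphism,
$Z\subset P^\circ$, and $P^\circ\setminus Z\subset f(\Omega)\subset P^\circ$.}
\medskip

We adapt the argument of Rad\'o and Kneser. Fix a unit vector $\xi$ and let
$u=\xi\cdot f$. By reflection, $\partial u$ extends to a meromorphic form on
$\Sigma$. It has a simple pole at each $a_i$ with $\xi\cdot d_i\ne0$, and no
other poles. If there are $m$ poles, there are $2g-2+m$ zeros.

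Since $P$ is convex, the nonzero jumps $\xi\cdot d_i$ change sign exactly twice
around $C_0$. Between two consecutive jumps of the same sign, the normal
derivative of $u$ changes sign. This gives $m-2$ zeros on $C_0$. On each $C_j$
with $j\ge1$, the normal derivative of $u$ has integral zero, because
$u^*=-\xi\cdot X'$ is single valued. This gives two zeros on each $C_j$. All the
zeros are now accounted for, so $du\neq0$ in $\Omega$. As $\xi$ is arbitrary, $f$
is a local diffeomorphism.

By the Hopf lemma and the vanishing of the same integral, $u$ does not attain its
supremum on any $C_j$ with $j\geq1$. So $f(\Omega)$ and $Z$ lie in $P^\circ$. A
curve in $\Omega$ close to $C_0$ is mapped to a curve that runs once around,
close to $\partial P$. A curve close to $C_j$ is mapped close to $z_j$. Counting
winding numbers, each point of $P^\circ\setminus Z$ has exactly one preimage. As
$f$ is open, it is injective. This proves the claim.

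\medskip
The Jacobian of $f$ equals that of $X'$, so the vertical component $N_3$ of the
normal does not vanish in $\Omega$. If $ds^2$ is the metric of $M$, then
$df_1^2+df_2^2-dh^2=N_3^2\,ds^2$. Therefore $\psi=h\circ f^{-1}$ satisfies
$|\nabla\psi|<1$ on $P^\circ\setminus Z$, and it extends continuously to $P$. It
equals $0$ at black vertices, $1$ at white vertices, and $h(C_1)\in\{0,1\}$ at
$z_1$. If $h(C_1)=1$, then for each $b\in B$,
\[
1=\psi(z_1)-\psi(b)<|z_1-b|,
\]
so $z_1$ lies in a black hole. If $h(C_1)=0$, it lies in a white hole. This
proves (2).

\medskip
\noindent{\bf Proof of (1):}
We may take the holes to be black. Consider all pairs $(Z,v)$, where
$Z=\{z_1,\dots,z_g\}$ with $z_j\in K_j$, and $v\in{\cal L}(Z)$. These pairs form
a nonempty compact set for uniform convergence. The area
\[
{\cal A}(v)=\int_P\sqrt{1-|\nabla v|^2}
\]
has a concave integrand, so it is upper semicontinuous. Let $(Z,\psi)$ be a pair
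that maximizes it. We will show that:
\begin{enumerate}
\item[\em i)] The light segments of $\psi$ in $P^\circ\setminus Z$ are the
segments of length $1$ that join a point of $Z$ to a black vertex.
\item[\em ii)] There are no such segments, that is, $Z\subset U$.
\item[\em iii)] The functions $x_1,x_2$ have zero flux around each $z_j$.
\end{enumerate}
Theorem \ref{BS} and Lemma \ref{conj} then give the tower.

For (ii) and (iii) we use the following variations. Let $V$ be a smooth vector
field with compact support in $P^\circ$. For small $t$ put
$\Phi_t={\rm id}+tV$ and $\psi_t=\psi\circ\Phi_t^{-1}$. Let $S$ be the symmetric
part of $DV$, and set
\begin{equation}\label{Gt}
G_t=D\Phi_t^T D\Phi_t-d\psi\otimes d\psi=G_0+2tS+t^2DV^TDV .
\end{equation}
If $G_t\ge0$ almost everywhere, then $\psi_t$ is $1$-Lipschitz and
${\cal A}(\psi_t)=\int_P\sqrt{\det G_t}$.

\medskip
{\bf Proof of (i):}
Let $x,y\in\partial P\cup Z$ be the endpoints of a light segment, with
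$\psi(x)>\psi(y)$. Then $\psi(y)<1$, so $y$ lies on an edge, at distance
$\psi(y)$ from a black vertex $b$. If $x\in Z$, put $w=x$. Otherwise let $w$ be
the white endpoint of an edge containing $x$. In both cases
\[
|w-b|\le(1-\psi(x))+|x-y|+\psi(y)=1 .
\]
But $|w-b|\ge1$, so equality holds and $x,y$ lie on $[w,b]$. If $w$ were a vertex,
this segment would be an edge, by Lemma \ref{poly}(a). Hence $x=w\in Z$ and
$y=b$. The converse is clear.

Since $\dist(Z,B)\ge1$, the triangle inequality shows that the closures of two
different light segments can meet only at a common endpoint.

\medskip
{\bf Proof of (ii):}
Suppose that $z=z_j$ is at distance $1$ from the black vertices $b_1,\dots,b_r$,
with $r\geq1$, and from no others. Put $e_i=z-b_i$. As $z$ is a limit of points of
$U$, there is a unit vector $\xi$ with $\xi\cdot e_i\ge0$ for all $i$. Since $K_j$
is not pinched, no two $e_i$ are opposite, and so at most one is orthogonal to
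$\xi$. After tilting $\xi$ slightly, we have $\xi\cdot e_i>0$ for all $i$. Then
$z+t\xi\in K_j$ for small $t>0$.

We construct a field $V$ that moves $z$ in the direction $\xi$ and has $S\ge0$
near every light segment. Fix $i$, and take orthonormal coordinates $(s,n)$ with
$b_i=(0,0)$ and $z=(1,0)$. Write $\xi=(\xi_1,\xi_2)$, so that $\xi_1>0$. Choose
smooth functions $\lambda,\varphi,\mu$ of $s$ as follows:
\begin{itemize}
\item $\lambda$ is nondecreasing, $\lambda=0$ for $s\le\frac18$, $\lambda=1$ for
$s\ge\frac78$, and $\lambda'=1$ on $[\frac14,\frac34]$;
\item $\varphi\ge0$ is supported in $(\frac12,\frac34)$ and equals $1$ on some
interval;
\item $\mu$ passes from $0$ to $1$ inside that interval.
\end{itemize}
In the strip $|n|<\delta$ along the segment, set
\[
V=\big(\xi_1\lambda(s),\ \xi_2\mu(s)+Ln\varphi(s)^2\big).
\]
Then
\[
S_{11}=\xi_1\lambda',\qquad S_{22}=L\varphi^2,\qquad
|2S_{12}|=|\xi_2\mu'+2Ln\varphi\varphi'|\le C(1+L\delta)\varphi ,
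\]
with $C$ independent of $L$ and $\delta$. If we first take $L$ large and then
$\delta<1/L$, we get $S\ge0$.

Each of these fields vanishes near $b_i$ and equals $\xi$ near $z$. For small
$\delta$ they therefore fit together. We put $V=0$ near the other points of $Z$
and near the light segments that end at them, and then we cut off. The result is
a field $V$ with compact support in $P^\circ$, and an open set ${\cal N}$
containing $Z$ and the closed light segments, on which $S\ge0$.

On ${\cal N}$ we have $G_t\ge G_0\ge0$ for $t>0$, by (\ref{Gt}). On the compact
set ${\rm supp}\,V\setminus{\cal N}$, the function $\psi$ is smooth and $G_0>0$,
by (i) and Theorem \ref{BS}. There $G_t>0$ and $\sqrt{\det G_t}\ge W-Ct$ for
small $t$. So $\psi_t$ is a competitor, with $z$ replaced by $z+t\xi$.

Now take a rectangle $R=\{\frac14<s<\frac12,\ 0<n<\delta'\}\subset{\cal N}$ beside
the first segment, so thin that it meets no light segment. On $R$ we have
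$D\Phi_t={\rm diag}(1+t\xi_1,1)$, and hence
\[
\det G_t\ge W^2+2t\xi_1(1-\psi_n^2)\ge W^2+2t\xi_1\psi_s^2 .
\]
By Fatou's lemma,
\begin{equation}\label{gain}
\liminf_{t\to0^+}\frac{{\cal A}(\psi_t)-{\cal A}(\psi)}t\ \ge\
\xi_1\int_R\frac{\psi_s^2}{W}-C .
\end{equation}
We show that this integral is infinite. Since $\psi(b_1)=0$ and $\psi(z)=1$,
\begin{equation}\label{cones}
1-\sqrt{(1-s)^2+n^2}\le\psi\le\sqrt{s^2+n^2}.
\end{equation}
So $s-n^2\le\psi\le s+2n^2$ on $\overline R$, and
\[
\int_{1/4}^{1/2}(1-\psi_s)\,ds\le3n^2 .
\]
For each $n$ it follows that $1-\psi_s\le24n^2$ on a set of values of $s$ of
measure at least $\frac18$. On this set $W^2\le1-\psi_s^2\le48n^2$, and
$\psi_s\ge\frac12$ if $n$ is small. Thus $\int\psi_s^2W^{-1}ds\ge c/n$ with $c>0$,
which is not integrable in $n$. Now (\ref{gain}) contradicts the maximality of
$(Z,\psi)$. This proves (ii).

\medskip
{\bf Proof of (iii):}
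By (ii), $\psi$ is smooth and $G_0>0$ on $P^\circ\setminus Z$. Let $\xi$ be any
vector. Choose $V$ supported in a small disk about $z_j$, and equal to $\xi$ on a
smaller concentric disk $D$. For small $t$ of either sign, $z_j+t\xi\in K_j$.
Moreover $G_t$ differs from $G_0$ only on a compact annulus, where $G_t>0$. So
$\psi_t$ is a competitor. Since $T$ is divergence free,
\[
0=\frac{d}{dt}\Big|_{t=0}{\cal A}(\psi_t)=\int T^{ab}\partial_aV_b
=-\oint_{\partial D}T^{ab}\nu_a\xi_b\,ds .
\]
This is the vanishing of the flux of $\xi\cdot x$. The proof of Theorem
\ref{main} is complete. \hfill$\Box$

\begin{corollary}\label{iff}
Suppose that no two vertices of $P$ of the same color are at distance exactly
$2$. Then the following are equivalent:
\begin{enumerate}
\item[\em(a)] there is a tower of genus one over $P$;
\item[\em(b)] there is a tower of some positive genus over $P$;
\item[\em(c)] for one of the two colors, the closed unit disks about the vertices
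of that color do not cover $P$.
\end{enumerate}
They hold whenever the area of $P$ exceeds $(k-1)\pi/2$.
\end{corollary}

\begin{proof}
The equivalence follows from Theorem \ref{main}. For one of the colors the
interior angles add up to at most $(k-1)\pi$. The corresponding disks cover a
part of $P$ whose area is at most half of that sum.
\end{proof}

\section{The Examples with six ends}

A rhombus has no holes, as one expects from \cite{MW}. The first case of interest
is the hexagon, and here no genericity assumption is needed.

\begin{theorem}\label{hex}
Let $P$ be a hexagon.
\begin{enumerate}
\item[\em(1)] If $P$ is not centrally symmetric, there is a tower of genus one
over $P$.
\item[\em(2)] If $P$ is centrally symmetric, there is {\bf no} tower of positive
genus over $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be the interior angles at the white vertices
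$w_1,w_2,w_3$, and let $b_i$ be the black vertex opposite $w_i$. The triangle
$\Delta=b_1b_2b_3$ has sides $2\sin(\theta_i/2)$, and it determines $P$. These
sides are shorter than $2$, so no hole is pinched.

Suppose that $\sum\theta_i=2\pi$. Three unit rhombi with angles $\theta_i$ fit
around a point $o$, and they form a centrally symmetric hexagon with the same
triangle $\Delta$. This hexagon is $P$. Conversely, a central symmetry exchanges
the colors, and the six angles add up to $4\pi$, so it forces
$\sum\theta_i=2\pi$.

In this case the diagonal $ow_i$ cuts the $i$-th rhombus into two triangles, each
having two unit sides that meet at a black vertex. So there is no black hole, and
by symmetry no white one. This proves (2).

If $P$ is not centrally symmetric, we may name the colors so that
$\sum\theta_i>2\pi$. Let $\rho$ be the circumradius of $\Delta$ and $\alpha_i$ its
angle at $b_i$, so that
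\[
\rho\sin\alpha_i=\sin(\theta_i/2).
\]
If $\rho\le1$, then $\alpha_i\ge\theta_i/2$ for each $i$, which contradicts
$\sum\alpha_i=\pi$. Hence $\rho>1$.

Suppose that some $\alpha_i$ were obtuse. Then $\pi-\alpha_i<\theta_i/2$. The
unit circle about $w_i$ passes through the other two black vertices, and its arc
on the side of $b_i$ sees them under the angle $\pi-\theta_i/2<\alpha_i$. So $b_i$
would lie inside this circle, contrary to Lemma \ref{poly}(a). Therefore the
circumcenter lies in $\Delta\subset P$. It is at distance $\rho>1$ from $B$, so
$P$ has a black hole, and Theorem \ref{main} gives (1).
\end{proof}

\section{The Examples with many handles}

\begin{theorem}
For each $m\ge1$ there is a nonempty open set of polygons with $4m+4$ edges, each
of which carries at least $\binom mg$ towers of genus $g$ for every $1\le g\le m$.
No two of these towers differ by a horizontal translation.
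\end{theorem}

\begin{proof}
Fix $0<a<1$, and consider the convex polygon with vertices $(i,\pm a)$, for
$0\le i\le2m$, and with two further vertices $(-\sqrt{1-a^2},0)$ and
$(2m+\sqrt{1-a^2},0)$. Color $(i,\pm a)$ black when $i$ is even. The $m$ points
$(2j-1,0)$ are at distance $\sqrt{1+a^2}>1$ from $B$. They are separated from each
other by the chords $x_1=2j$, which lie within distance $a<1$ of $B$.

These strict inequalities persist when we bend the two long sides slightly
outward, keeping all edges of unit length, so that the polygon becomes strictly
convex. After this bending no two black vertices are at distance $2$. Thus an open
set of polygons has at least $m$ black holes, none of them pinched. We apply
Theorem \ref{main} to each choice of $g$ among them. The set $Z$ is recovered from
the tower as in the proof of Theorem \ref{main}(2), so different choices give
different towers.
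\end{proof}

The hypothesis on pinching was used only to find the direction $\xi$ in the proof
of (ii). At a point of tangency, moving $z$ opens the two light segments only to
second order, and our variation gives no information. We expect the conclusion to
remain true.

\begin{conjecture}
The three conditions of Corollary \ref{iff} are equivalent for every strictly
convex polygon with an even number of unit edges.
\end{conjecture}

\section{Appendix: a proof of Lemma \ref{conj}}

Statements of this kind appear in \cite{MT} for a strip, and the correspondence
between lightlike edges and Scherk ends is studied in \cite{AF}. We give a direct
proof in four claims.

By the maximum principle, $0<\psi<1$ on $P^\circ\setminus Z$. By Koebe's theorem,
there is an orientation-preserving conformal diffeomorphism
\[
f=(f_1,f_2):\Omega\to(P^\circ\setminus Z,\,G)
\]
from a planar domain whose boundary components $C_0,\dots,C_g$ are circles or
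points. Here $C_0$ corresponds to $\partial P$, and $C_j$ to $z_j$. The functions
$f_1$, $f_2$ and $h=\psi\circ f$ are bounded and harmonic, and
\begin{equation}\label{null}
(\partial f_1)^2+(\partial f_2)^2=(\partial h)^2 .
\end{equation}
If $C_0$ were a point, $f$ would extend continuously to it, although its cluster
set there is all of $\partial P$. If $C_j$ were a point for some $j\ge1$, then $h$
would extend harmonically with an interior maximum. So all the $C_j$ are circles.
For $j\ge1$ we have $f=z_j$ and $h=1$ on $C_j$.

\begin{quote}
{\bf Claim 1:} There are points $a_1,\dots,a_{2k}$ in positive order on $C_0$ such
that $f$ extends continuously to each arc $(a_{i-1},a_i)$, with the constant value
$p_i$.
\end{quote}

\begin{proof}
We follow the approach of Hengartner and Schober \cite{HS} to the boundary values
of univalent harmonic maps. Radial limits of $f$ exist almost everywhere on $C_0$,
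and they lie in $\partial P$. The images of different radii are disjoint arcs in a
collar of $\partial P$, so these limits weakly preserve cyclic order. They are not
almost everywhere equal, since $f$ would then tend to a constant on $C_0$. Hence
they define a monotone map from $C_0$ to $\partial P$, which has one-sided limits
at every point.

Suppose that one of these one-sided limits lies in an open edge. Then the radial
limits on some arc $I$ lie in a compact subsegment of this edge, and so do all
cluster values of $f$ on $I$. Take orthonormal coordinates $(s,n)$ in which the
edge runs from the black vertex $(0,0)$ to the white vertex $(1,0)$. The bounds
(\ref{cones}) hold again, and they give $|\psi-s|\le Cn^2$ near the subsegment.

The harmonic functions $n\circ f$ and $h-s\circ f$ vanish on $I$, so they extend
across it by reflection. The second is bounded by a multiple of the square of the
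first. It therefore has zero Cauchy data on $I$ and vanishes identically. This
says that $\psi=s$, which contradicts $|\nabla\psi|<1$.

So all one-sided limits are vertices, and the monotone boundary map is a step
function. At a jump, the cluster set of $f$ is the segment joining the two values.
This segment lies in $\partial P$, so it is an edge, by strict convexity. The
cluster sets fill $\partial P$, so every edge occurs, and by monotonicity it
occurs once.
\end{proof}

Thus $h$ equals $0$ or $1$ on each of these arcs, according to the color of $p_i$.
The flux hypothesis says that $X'=-f^*$ is single valued on $\Omega$. Put
$X=(X',h)$.

\begin{quote}
{\bf Claim 2:} $X$ is a conformal minimal immersion of
$\overline\Omega\setminus\{a_i\}$. It meets the planes $x_3=0$ and $x_3=1$
orthogonally along the boundary, and at $a_i$ it has half of a Scherk end with
direction $d_i$.
\end{quote}

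\begin{proof}
By reflection, $\partial f_1$, $\partial f_2$ and $\partial h$ extend to
meromorphic forms on the double $\Sigma$ of $\Omega$, which has genus $g$. Their
only poles are simple poles at the $a_i$. We have
\[
X={\rm Re}\int(2i\,\partial f_1,\ 2i\,\partial f_2,\ 2\,\partial h),
\]
so $X$ is conformal by (\ref{null}).

In $\Omega$ the Jacobian of $X'$ equals that of $f$, which is positive. On the
boundary $h$ takes its extreme values, so its normal derivative is nonzero by the
Hopf lemma. Hence $X$ is an immersion. The normal derivative of $X'$ vanishes on
the boundary, because $f$ is locally constant there.

Finally, in a half-plane coordinate $w$ at $a_i$,
\[
X'=-\pi^{-1}d_i\log|w|+{\rm const}+o(1),\qquad
h=\pm\pi^{-1}\arg w+{\rm const}+o(1).
\]
This is the asserted behavior at the end.
\end{proof}

\begin{quote}
{\bf Claim 3:} $X'$ maps each circle $C_j$, $j\ge1$, to an embedded closed convex
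curve, and each arc $(a_{i-1},a_i)$ to a properly embedded convex arc. All these
curves have nonzero curvature.
\end{quote}

\begin{proof}
The normal of $X$ is never horizontal in $\Omega$, and it is horizontal on the
boundary. So a suitable stereographic projection $\zeta$ of the normal is
holomorphic, with $|\zeta|<1$ in $\Omega$ and $|\zeta|=1$ on the boundary. The Hopf
lemma for $\log|\zeta|$ gives $d\zeta\ne0$ on the boundary. Hence the boundary
curves have nonzero curvature.

By the Cauchy--Riemann equations, the tangent vector of such a curve is, up to a
fixed sign, the inward normal derivative $\partial_\nu f$. Since $f$ is a
diffeomorphism, it maps circles parallel to $C_j$ to simple closed curves around
$z_j$. So $\partial_\nu f$ winds exactly once along $C_j$. A closed curve with
nonzero curvature and rotation index $\pm1$ is embedded and convex.

On $(a_{i-1},a_i)$ the vector $\partial_\nu f$ lies in the tangent cone of $P$ at
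$p_i$. So the tangent of this curve turns by less than $\pi$, and by Claim 2 the
curve diverges at both ends. It is therefore a properly embedded convex arc.
\end{proof}

The last claim is a multiply connected form of Krust's theorem on conjugate
graphs.

\begin{quote}
{\bf Claim 4:} $X'$ is injective on $\overline\Omega\setminus\{a_i\}$.
\end{quote}

\begin{proof}
Take conformal coordinates $(t,\sigma)$ at a boundary point, with $\sigma>0$ in
$\Omega$, and put $\gamma(t)=X'(t,0)$. The map $X'$ is harmonic and even in
$\sigma$, so
\[
X'(t,\sigma)=\gamma(t)-\tfrac12\sigma^2\gamma''(t)+O(\sigma^4).
\]
By Claim 3, $X'$ is a local diffeomorphism up to the boundary in the variables
$(t,\sigma^2)$. Its image lies locally on the side of $\gamma$ opposite to the
curvature vector.

Along each of the $2k+g$ boundary curves, attach the closed convex region of the
plane that it bounds. This produces a connected surface without boundary, and $X'$
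extends to a local homeomorphism from this surface to $\bfR^2$. The extension is
proper, because $|X'|\to\infty$ at each $a_i$ and only finitely many closed regions
were attached. It is therefore a covering of $\bfR^2$, and so a homeomorphism.
\end{proof}

By Claim 4, the image of $X$ is a properly embedded graph. Its interior lies in the
open slab $0<x_3<1$, and its boundary lies in the two boundary planes. Repeated
reflection in these planes gives a connected, properly embedded minimal surface
$M$, whose quotient by $(0,0,2)$ is $\Sigma\setminus\{a_1,\dots,a_{2k}\}$. By
Claims 1 and 2, $M$ satisfies Definition \ref{tower}. This proves Lemma
\ref{conj}.

\end{document}
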